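\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\cG}{\mathcal G}
\newcommand*{\cH}{\mathcal H}
\newcommand*{\cX}{\mathcal X}
\newcommand*{\cY}{\mathcal Y}
\newcommand*{\cR}{\mathcal R}
\newcommand*{\cM}{\mathcal M}
\newcommand*{\cF}{\mathcal F}
\newcommand*{\cI}{\mathcal I}
\newcommand*{\cT}{\mathcal T}
\newcommand*{\cO}{\mathcal O}
\newcommand*{\fS}{\mathfrak S}
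\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Cz}{\mathrm C_0}
\newcommand*{\Cc}{\mathrm{C_c}}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\braket}[2]{\langle #1\,|\,#2\rangle}
\newcommand*{\ketbra}[2]{|#1\rangle\langle #2|}

\begin{document}
\title[Groupoid models through the Fock module]{Groupoid models and
  relative Cuntz--Pimsner algebras through the Fock module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{\'etale groupoid; groupoid correspondence; groupoid model;
  Fock module; Toeplitz algebra; Cuntz--Pimsner algebra}
\subjclass[2020]{46L55; 22A22}

\begin{abstract}
  Meyer has identified the relative Cuntz--Pimsner algebra of an
  \'etale groupoid correspondence with the full \(\Cst\)-algebra of
  its groupoid model.  We give a short proof of this theorem,
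  including the construction of the model and its universal property.
  The space of finite paths is itself a groupoid correspondence, with
  the groupoid model of the Toeplitz case acting on the left, and its
  \(\Cst\)-correspondence is the Fock module.  This observation
  replaces the analysis of the representations of the two algebras.
  No Hausdorffness, countability or amenability is assumed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

We give a short proof of the main theorem of Meyer's
article~\cite{Meyer}, which realises relative Cuntz--Pimsner algebras
of groupoid correspondences as groupoid \(\Cst\)-algebras.  The
algebras in question include those of graphs, topological graphs and
self-similar actions of groups and groupoids.

The input is an \'etale groupoid~\(\cG\), a groupoid correspondence
\(\cX\colon\cG\leftarrow\cG\), and an open invariant subset
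\(\cR\subseteq\cG^0\) over which the range map \(\cX/\cG\to\cG^0\) is
proper.  On the analytic side, this gives a \(\Cst\)-correspondence
\(\Cst(\cX)\) over \(\Cst(\cG)\), its Toeplitz algebra~\(\cT\), and
its Cuntz--Pimsner algebra~\(\cO\) relative to the ideal
\(\Cst(\cG_\cR)\).  On the topological side, the slices of \(\cG\)
and~\(\cX\) generate an inverse semigroup~\(\cI\), which acts on a
space of paths~\(\Omega(\cR)\).  The transformation groupoid
\(\cM(\cR)=\Omega(\cR)\rtimes\cI\) is a \emph{groupoid model}: it has
the same actions on spaces as the triple \((\cG,\cX,\cR)\).  The
theorem says that \(\cO\cong\Cst(\cM(\cR))\).

The case \(\cR=\cG^0\) goes back to Albandik~\cite{Albandik}.  The
relative case is due to Antunes~\cite{Antunes} and to
Meyer~\cite{Meyer}, who corrects the definition of an action used by
Antunes.  We take the definitions of actions, of groupoid models and
of~\(\cI\) from~\cite{Meyer}, but we use none of the results proved
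there.  Discrete groupoids are treated by Miller and
Steinberg~\cite{MS}, and proper correspondences of ample groupoids are
approached through Steinberg algebras in~\cite{MRY}.  The recent
preprint~\cite{LC}, which we know only in part, studies locally
compact groupoid models for diagrams of correspondences.

The difficult direction in~\cite{Meyer} is to map the groupoid
\(\Cst\)-algebra to~\(\cO\).  For this purpose, the representations of
both algebras are described there by families of partial unitaries on
Hilbert modules.  The two lists of relations are then matched, which
involves extending a representation of \(\Cz(\cG^0)\) to the functions
on the path space and checking that the extension is covariant.

We avoid all these steps.  Let \(\cM=\cM(\emptyset)\) and let~\(\cF\)
be the disjoint union of the powers of~\(\cX\).  Concatenation is an
action of \((\cG,\cX,\emptyset)\) on~\(\cF\).  So~\(\cM\) acts
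on~\(\cF\), and~\(\cF\) becomes a groupoid correspondence
\(\cM\leftarrow\cG\).  Thus \(\Cst(\cM)\) acts on \(\Cst(\cF)\), for
the same reason that \(\Cst(\cG)\) acts on \(\Cst(\cX)\).  But
\(\Cst(\cF)\) is the Fock module of \(\Cst(\cX)\).  There is an
obvious map \(\cT\to\Cst(\cM)\), which is surjective by the
Stone--Weierstra{\ss} Theorem.  It is injective because the composite
\[
  \cT\longrightarrow\Cst(\cM)\longrightarrow\Bound(\Cst(\cF))
\]
is the Fock representation.  For general~\(\cR\), the Cuntz--Pimsner
relations turn into the functions on an open subset of~\(\cM^0\), and
dividing them out deletes the orbit of that subset.  We also shorten
the topological part.  The path space is defined in one step, as a
closed subset of a product, instead of through iterated fibrewise
compactifications and a projective limit.

Several of these ideas have precedents.  Muhly and Renault~\cite{MR}
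realise Wiener--Hopf operators through an induced representation of a
groupoid.  Yeend~\cite{Yeend} describes the Toeplitz and
Cuntz--Krieger algebras of a topological graph by a path groupoid and
its restriction to boundary paths.  Paterson and Welch~\cite{PW} use
one-point compactifications to topologise path spaces.  What makes the
argument work for full \(\Cst\)-algebras of arbitrary \'etale
groupoids is that we treat~\(\cF\) as a correspondence, keeping its
right \(\cG\)-action (see Example~\ref{exa:group}).

Section~\ref{sec:prelim} collects the background.  Sections
\ref{sec:paths} and~\ref{sec:model} construct the groupoid model.
Section~\ref{sec:lemmas} proves two general lemmas on groupoid
\(\Cst\)-algebras, and Section~\ref{sec:main} proves the isomorphism.

\section{Groupoid correspondences and Toeplitz algebras}
\label{sec:prelim}

All groupoids are \'etale with locally compact, Hausdorff object
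space.  Their arrow spaces may be non-Hausdorff.  The material up to
Theorem~\ref{the:AKM} is the basic theory of Antunes, Ko and
Meyer~\cite{AKM}.

A \emph{groupoid correspondence} \(\cX\colon\cH\leftarrow\cG\) is a
space with a left \(\cH\)-action and a right \(\cG\)-action that
commute, with anchor maps \(r\) and~\(s\), where~\(s\) is a local
homeomorphism and~\(\cG\) acts freely and properly.  Then \(\cX/\cG\)
is locally compact and Hausdorff, and the orbit map
\(p\colon\cX\to\cX/\cG\) is a local homeomorphism.  We also
write~\(r\) for the induced map \(\cX/\cG\to\cH^0\).  The composite
\(\cX\circ\cY\) of two correspondences is the orbit space of
\(\cX\times_{s,r}\cY\) for the action
\((x,y)\cdot g=(xg,g^{-1}y)\).  It is again a correspondence, and we
write~\(xy\) for the orbit of \((x,y)\).  A groupoid~\(\cG\) is a
correspondence over itself, with \(\cG/\cG=\cG^0\) and \(p=r\), and we
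identify \(\cH\circ\cX=\cX=\cX\circ\cG\).  Whenever we write a product
of two points, they are assumed to be composable.

A \emph{slice} is an open subset of a correspondence on which \(s\)
and~\(p\) are injective.  Slices are locally compact and Hausdorff,
and they form a basis of the topology.  If \(a\subseteq\cX\) and
\(b\subseteq\cY\) are slices, then so is \(ab\subseteq\cX\circ\cY\).
If \(a,b\subseteq\cX\) are slices, then so is
\[
  \braket{a}{b}\defeq
  \{g\in\cG : xg=y\text{ for some }x\in a,\ y\in b\}.
\]
Let \(\fS(\cX)\) be the linear span of the spaces \(\Cc(a)\) for all
slices \(a\subseteq\cX\), where functions are extended by zero.  For
\(\xi,\eta\in\fS(\cX)\) and \(\zeta\in\fS(\cY)\), define
\(\xi*\zeta\in\fS(\cX\circ\cY)\) and
\(\braket{\xi}{\eta}\in\fS(\cG)\) by
\[
  (\xi*\zeta)(xy)=\sum_{r(g)=s(x)}\xi(xg)\zeta(g^{-1}y),\qquad
  \braket{\xi}{\eta}(g)=\sum_{s(x)=r(g)}\overline{\xi(x)}\eta(xg).
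\]
We only compute with \(\xi\in\Cc(a)\) for a slice~\(a\).  Then
\begin{equation}
  \label{eq:slices}
  (\xi*\zeta)(xy)=\xi(x)\zeta(y),\qquad
  \braket{\xi}{\eta}(g)=\overline{\xi(x)}\eta(xg)
  \qquad\text{for }x\in a,
\end{equation}
and both functions vanish at all points not covered by these formulas.
If \(\zeta\) or~\(\eta\) lies in \(\Cc(b)\) for a slice~\(b\), then
\(\xi*\zeta\in\Cc(ab)\) or
\(\braket{\xi}{\eta}\in\Cc(\braket{a}{b})\), respectively.

The space \(\fS(\cG)\) is a \(^*\)-algebra with
\(f^*(g)=\overline{f(g^{-1})}\), and \(\Cst(\cG)\) is its completion
in the largest \(\Cst\)-norm.  On \(\Cc(a)\) for a slice
\(a\subseteq\cG\), this norm is the supremum norm.  So we may view
\(\Cz(a)\) as a subspace of \(\Cst(\cG)\).

\begin{theorem}[{\cite[Section~7, in particular Proposition~7.12]{AKM}}]
  \label{the:AKM}
  Let \(\cX\colon\cH\leftarrow\cG\) be a groupoid correspondence.
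  With the operations above, \(\fS(\cX)\) completes to a Hilbert
  \(\Cst(\cG)\)-module \(\Cst(\cX)\), and left convolution extends to
  a nondegenerate \(^*\)-homomorphism
  \(\Cst(\cH)\to\Bound(\Cst(\cX))\).  For composable correspondences,
  \(\xi\otimes\zeta\mapsto\xi*\zeta\) extends to an isomorphism of
  \(\Cst\)-correspondences
  \(\Cst(\cX)\otimes_{\Cst(\cG)}\Cst(\cY)\cong\Cst(\cX\circ\cY)\).
\end{theorem}

Now let~\(E\) be a Hilbert module over a \(\Cst\)-algebra~\(A\) with a
nondegenerate left action \(\lambda\colon A\to\Bound(E)\).  A
\emph{Toeplitz representation} in a \(\Cst\)-algebra~\(B\) consists of
a \(^*\)-homomorphism \(\psi\colon A\to B\) and a linear map
\(L\colon E\to B\) with
\[
  \psi(f)L(\xi)=L(\lambda(f)\xi),\qquad
  L(\xi)\psi(f)=L(\xi f),\qquad
  L(\xi)^*L(\eta)=\psi(\braket{\xi}{\eta}).
\]
The \emph{Toeplitz algebra}~\(\cT\) is generated by the universal
Toeplitz representation \((\iota,\tau)\).  There is a
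\(^*\)-homomorphism \(\tau^{(1)}\colon\Comp(E)\to\cT\) that maps
\(\ketbra{\xi}{\eta}\) to \(\tau(\xi)\tau(\eta)^*\).  For an ideal
\(J\subseteq A\) with \(\lambda(J)\subseteq\Comp(E)\), the
\emph{relative Cuntz--Pimsner algebra}~\(\cO_{E,J}\) is the quotient
of~\(\cT\) by the closed ideal generated by the elements
\[
  \delta(f)\defeq\iota(f)-\tau^{(1)}(\lambda(f)),\qquad f\in J
\]
(see~\cite{MuS1}).  The left action of~\(A\) and the creation
operators \(\zeta\mapsto\xi\otimes\zeta\) on the Fock module
\(\bigoplus_{n\ge0}E^{\otimes n}\) define the \emph{Fock
  representation} of~\(\cT\).  The following classical theorem says
that~\(\cT\) agrees with Pimsner's original Toeplitz algebra.  For
completeness, we recall how it follows from the Wold decomposition of
Muhly and Solel~\cite{MuS2}.

\begin{theorem}[{\cite[Theorem~3.4]{Pimsner}, \cite[Corollary~2.2]{FR}}]
  \label{the:Fock}
  The Fock representation of~\(\cT\) is injective.
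\end{theorem}

\begin{proof}
  Represent~\(\cT\) faithfully and nondegenerately on a Hilbert
  space~\(H\), and let~\(S\) be the unilateral shift.  The Toeplitz
  representation \((\iota\otimes1,\tau\otimes S)\) on
  \(K=H\otimes\ell^2(\N)\) gives a map
  \(\sigma\colon\cT\to\cT\otimes\Cst(S)\subseteq\Bound(K)\).  It is
  injective because the character \(S\mapsto1\) of \(\Cst(S)\)
  provides a left inverse.  Put \(L=\tau\otimes S\).  Then
  \(\xi_1\otimes\dots\otimes\xi_n\otimes k\mapsto
  L(\xi_1)\dotsm L(\xi_n)k\) is an isometry from
  \(E^{\otimes n}\otimes_AK\) onto a subspace
  \(K_n\subseteq H\otimes S^n\ell^2(\N)\), with \(K_0=K\).  The
  subspaces \(K_1\) and~\(K_1^\perp\) are \(A\)-invariant.  The
  isometry maps \(E^{\otimes n}\otimes_AK_1\) onto~\(K_{n+1}\), and
  hence \(E^{\otimes n}\otimes_AK_1^\perp\) onto
  \(K_n\ominus K_{n+1}\).  As \(\bigcap K_n=0\), we get a unitary
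  \(\bigl(\bigoplus E^{\otimes n}\bigr)\otimes_AK_1^\perp\cong K\),
  which identifies~\(\sigma\) with the Fock representation tensored
  with the identity.  So the latter is injective.
\end{proof}

From now on, we fix a groupoid correspondence
\(\cX\colon\cG\leftarrow\cG\) and an open invariant subset
\(\cR\subseteq\cG^0\).  We assume~\(\cX\) to be \emph{proper
  on~\(\cR\)}, that is, compact subsets of~\(\cR\) have compact
preimages under \(r\colon\cX/\cG\to\cG^0\).  We put \(A=\Cst(\cG)\),
\(E=\Cst(\cX)\) and \(\cG_\cR=s^{-1}(\cR)\subseteq\cG\).  The ideal
\(J=\Cst(\cG_\cR)\) is the closure of \(\fS(\cG_\cR)\) in~\(A\).

\section{Actions on spaces of paths}
\label{sec:paths}

We need two actions of \((\cG,\cX,\emptyset)\).  The first one
produces the Fock module, and the second one is the object space of
the groupoid model.

\begin{definition}[{\cite[Definition~3.1]{Meyer}}]
  \label{def:action}
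  An \emph{action} of \((\cG,\cX,\cR)\) on a topological space~\(Y\)
  is a left \(\cG\)-action with anchor map~\(r\), together with a
  continuous, open map \(\cX\times_{s,r}Y\to Y\),
  \((x,y)\mapsto xy\), subject to the following conditions:
  \begin{enumerate}[label=\textup{(A\arabic*)}]
  \item\label{A1} \(r(xy)=r(x)\) and \(g(xy)=(gx)y\) for \(g\in\cG\);
  \item\label{A2} \(xy=x'y'\) if and only if \(x'=xg\) and \(y=gy'\)
    for some \(g\in\cG\);
  \item\label{A3} \(r^{-1}(\cR)\subseteq\cX Y\);
  \item\label{A4} \(\{xy:p(x)\in K\}\) is closed in~\(Y\) for each
    compact \(K\subseteq\cX/\cG\).
  \end{enumerate}
  A map \(\varphi\colon Y\to Y'\) is \emph{equivariant} if
  \(r\circ\varphi=r\), \(\varphi(xy)=x\varphi(y)\) for all
  \(x\in\cG\sqcup\cX\), and \(\varphi^{-1}(\cX Y')=\cX Y\).
\end{definition}

Given an action and a slice~\(a\) of \(\cG\) or~\(\cX\), put
\(\vartheta_a(y)\defeq xy\), where~\(x\) is the point of~\(a\) with
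\(s(x)=r(y)\).  This is a homeomorphism between open subsets of~\(Y\),
\[
  \vartheta_a\colon r^{-1}(s(a))\to\{xy:p(x)\in p(a)\}.
\]
Indeed, for \(a\subseteq\cG\) it has the
inverse~\(\vartheta_{a^{-1}}\).  For \(a\subseteq\cX\), it is
continuous and open because the multiplication map is, and~\ref{A2}
gives its injectivity and its range.

Let \(\cX_0\defeq\cG\) and \(\cX_{n+1}\defeq\cX\circ\cX_n\), so that
\(\cX_1=\cX\).  Put
\[
  \cF\defeq\bigsqcup_{n\ge0}\cX_n,\qquad P_n\defeq\cX_n/\cG.
\]
Each~\(P_n\) is locally compact and Hausdorff, and \(P_0=\cG^0\).  For
\(m\le n\), there are continuous truncation maps \(P_n\to P_m\),
\(u\mapsto u|_m\), given by \(u|_0=r(u)\) and
\(p(x_1\dotsm x_n)|_m=p(x_1\dotsm x_m)\).

\begin{lemma}
  \label{lem:F}
  Concatenation is an action of \((\cG,\cX,\emptyset)\) on~\(\cF\).
  For \(d\in\{0,1\}\) and a slice \(a\subseteq\cX_d\), it induces
  homeomorphisms
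  \begin{equation}
    \label{eq:theta_P}
    \vartheta_a\colon\{u\in P_n:r(u)\in s(a)\}\to
    \{u\in P_{n+d}:u|_d\in p(a)\}.
  \end{equation}
\end{lemma}

\begin{proof}
  The map \(\cX\times_{s,r}\cF\to\cF\) is the orbit projection onto
  the clopen subset \(\cX\circ\cF=\bigsqcup_{n\ge1}\cX_n\).  So it is
  continuous and open and satisfies \ref{A1} and~\ref{A2}.  The map
  \(xy\mapsto p(x)\) on this clopen subset is continuous, which
  gives~\ref{A4}.  The partial homeomorphism~\(\vartheta_a\)
  of~\(\cF\) commutes with the right \(\cG\)-action, and so it
  descends to the orbit spaces.
\end{proof}

Let \(P_n^+=P_n\sqcup\{\infty\}\) be the one-point compactification.
The \emph{path space} is
\[
  \Omega\defeq\Bigl\{\omega\in P_0\times\prod_{n\ge1}P_n^+ :
  \omega_{n+1}|_n=\omega_n\text{ whenever }\omega_{n+1}\ne\infty\Bigr\}.
\]
The condition for a given~\(n\) fails on an open set because~\(P_n^+\)
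is Hausdorff.  So~\(\Omega\) is closed in the product.  Hence it is
locally compact and Hausdorff, and \(r(\omega)\defeq\omega_0\) is a
proper map \(\Omega\to\cG^0\).  For \(W\subseteq P_n\), let
\[
  Z(W)\defeq\{\omega\in\Omega:\omega_n\in W\}.
\]
This is open if~\(W\) is open and compact if~\(W\) is compact.  We say
that~\(\omega\) has \emph{length}~\(n\) if
\(\omega_n\ne\infty=\omega_{n+1}\).  For \(g\in\cG\) and \(x\in\cX\)
with source~\(r(\omega)\), define
\[
  g\omega\defeq(g\omega_0,g\omega_1,\dotsc),\qquad
  x\omega\defeq(r(x),x\omega_0,x\omega_1,\dotsc),
\]
where \(g\infty=x\infty=\infty\).  Notice that \(g\omega_0=r(g)\) and
\(x\omega_0=p(x)\).

\begin{lemma}
  \label{lem:Omega}
  This is an action of \((\cG,\cX,\emptyset)\) on~\(\Omega\).  For
  \(x\in\cG\sqcup\cX\), the map \(\omega\mapsto x\omega\) is a
  bijection from \(Z(\{s(x)\})\) onto \(Z(\{p(x)\})\).
\end{lemma}

\begin{proof}
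  The last claim holds because the bijections~\eqref{eq:theta_P}
  commute with truncation.  The algebraic identities for a
  \(\cG\)-action, \ref{A1}, and \((xg)\omega=x(g\omega)\) hold in each
  coordinate.  If \(x\omega=x'\omega'\) with \(x,x'\in\cX\), then
  \(p(x)=p(x')\).  So \(x'=xg\) for some~\(g\), and cancelling~\(x\)
  gives \(\omega=g\omega'\).  This proves~\ref{A2}.  The set
  in~\ref{A4} is~\(Z(K)\), which is closed.

  To see that the multiplication maps are continuous and open, it
  suffices to show that the bijection
  \(\vartheta_a\colon Z(s(a))\to Z(p(a))\) is a homeomorphism for each
  slice \(a\subseteq\cX_d\), \(d\in\{0,1\}\).  Let \(C\subseteq a\) be
  compact.  The map~\eqref{eq:theta_P} restricts to a homeomorphism
  between the closed subsets \(\{u:r(u)\in s(C)\}\) of~\(P_n\) and
  \(\{u:u|_d\in p(C)\}\) of~\(P_{n+d}\).  So this restriction stays
  continuous when we extend it by \(\infty\mapsto\infty\).  The zeroth
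  coordinate of \(\vartheta_a(\omega)\) depends continuously
  on~\(\omega_0\).  Thus
  \(\vartheta_a\colon Z(s(C))\to Z(p(C))\) is a continuous bijection
  of compact Hausdorff spaces, hence a homeomorphism.  As~\(C\)
  varies, the interiors of these sets cover \(Z(s(a))\)
  and~\(Z(p(a))\).
\end{proof}

\begin{proposition}
  \label{pro:universal}
  For each action of \((\cG,\cX,\emptyset)\) on a space~\(Y\), there
  is exactly one equivariant map \(\pi\colon Y\to\Omega\), and it is
  continuous.
\end{proposition}

\begin{proof}
  Since \(\cX\Omega=Z(P_1)\), the coordinates of an equivariant map
  must satisfy
  \[
    \pi_0=r,\qquad
    \pi_{n+1}(xy)=x\pi_n(y)\text{ for }x\in\cX,\qquad
    \pi_{n+1}=\infty\text{ on }Y\setminus\cX Y.
  \]
  This proves uniqueness.  Conversely, if~\(\pi_n\) is
  \(\cG\)-equivariant, then this recursion defines~\(\pi_{n+1}\)
  unambiguously by~\ref{A2}, and~\(\pi_{n+1}\) is \(\cG\)-equivariant
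  by~\ref{A1}.  By induction, \(\pi_{n+1}(y)|_n=\pi_n(y)\) if
  \(\pi_{n+1}(y)\ne\infty\).  So we get an equivariant map
  \(\pi\colon Y\to\Omega\).

  The map~\(\pi_0\) is continuous.  Assume that~\(\pi_n\) is
  continuous.  We must show that \(\pi_{n+1}^{-1}(W)\) is open for
  open \(W\subseteq P_{n+1}\) and closed for compact
  \(W\subseteq P_{n+1}\).  Writing~\(W\) as a union of open sets or a
  finite union of compact sets, we may assume \(W|_1\subseteq p(a)\)
  for a slice \(a\subseteq\cX\).  By~\eqref{eq:theta_P},
  \(W=\vartheta_a(W')\), where \(W'\subseteq P_n\) is open or compact,
  respectively.  Then
  \[
    \pi_{n+1}^{-1}(W)=\vartheta_a\bigl(\pi_n^{-1}(W')\bigr).
  \]
  In the first case, this set is open.  In the second case, it is
  relatively closed in the range \(\pi_1^{-1}(p(a))\)
  of~\(\vartheta_a\).  It also lies in the subset
  \(\pi_1^{-1}(W|_1)\) of that range, which is closed in~\(Y\)
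  by~\ref{A4}.  So it is closed in~\(Y\).
\end{proof}

\begin{definition}
  \label{def:OmegaR}
  Let \(U\subseteq\Omega\) consist of all paths~\(\omega\) of some
  finite length~\(n\) such that \(\omega_n=p(z)\) with
  \(s(z)\in\cR\).  This does not depend on the choice of
  \(z\in\cX_n\) because~\(\cR\) is invariant.  Let
  \(\Omega(\cR)\defeq\Omega\setminus U\).
\end{definition}

\begin{remark}
  These are the spaces used in~\cite{Meyer}.  There, the path space is
  the spectrum of the inductive limit of the \(\Cst\)-algebras
  \(\bigoplus_{n\le N}\Cz(P_n)\), in which the product of
  \(h\in\Cz(P_m)\) and \(k\in\Cz(P_n)\) for \(m\le n\) is the function
  \(u\mapsto h(u|_m)k(u)\) on~\(P_n\).  Send \(k\in\Cz(P_n)\) to
  \(\omega\mapsto k(\omega_n)\), with \(k(\infty)=0\).  This defines
  compatible \(^*\)-homomorphisms to \(\Cz(\Omega)\).  Evaluating on
  paths of length \(0,1,\dotsc,N\) in turn shows that they are
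  injective.  Their ranges have dense union by the
  Stone--Weierstra{\ss} Theorem.  So the spectrum is~\(\Omega\).  The
  action by concatenation and the subset~\(U\) are the same as
  in~\cite{Meyer}.
\end{remark}

\section{The groupoid model}
\label{sec:model}

Let \(\cI=\cI(\cG,\cX)\) be the universal inverse semigroup with one
generator for each slice of~\(\cG\) and each slice of~\(\cX\), and
with the relations
\[
  a\cdot b=ab\quad\text{if }a\subseteq\cG\text{ or }b\subseteq\cG,
  \qquad
  a^*\cdot b=\braket{a}{b}\quad\text{if }a,b\subseteq\cX.
\]

\begin{lemma}
  \label{lem:I_acts}
  For any action of \((\cG,\cX,\emptyset)\), the maps~\(\vartheta_a\)
  extend to an action \((\vartheta_t)_{t\in\cI}\) of~\(\cI\) by
  partial homeomorphisms.  If~\(\varphi\) is equivariant, then the
  partial maps \(\varphi\vartheta_t\) and \(\vartheta_t\varphi\) are
  equal for all \(t\in\cI\); in particular, they have the same domain.
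\end{lemma}

\begin{proof}
  The first relation holds by the associativity in \ref{A1}
  and~\ref{A2}.  For \(a,b\subseteq\cX\), \ref{A2} says that
  \(\vartheta_a(y)=\vartheta_b(y')\) if and only if \(y=gy'\) for some
  \(g\in\braket{a}{b}\).  This is the second relation.  It suffices to
  prove the last claim for \(t=a\) and \(t=a^*\) with a slice~\(a\).
  The only point that is not immediate is that~\(y\) lies in the range
  of~\(\vartheta_a\) if \(\varphi(y)\) does and \(a\subseteq\cX\).  In
  that case, \(y\in\varphi^{-1}(\cX Y')=\cX Y\), say \(y=xy'\).  Then
  \(\varphi(y)=x\varphi(y')\), and~\ref{A2} gives \(p(x)\in p(a)\) as
  required.
\end{proof}

Let \(\cM\defeq\Omega\rtimes\cI\) be the groupoid of germs
(see~\cite[Section~4]{Exel}).  Its arrows are the classes
\([t,\omega]\colon\omega\to\vartheta_t(\omega)\), where
\([t,\omega]=[t',\omega]\) if \(te=t'e\) for an idempotent~\(e\) such
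that \(\vartheta_e\) is defined at~\(\omega\).  It is an \'etale
groupoid with object space~\(\Omega\).  The set~\(\Theta_t\) of all
germs of~\(t\) is a slice, and
\(\Theta_t\Theta_{t'}=\Theta_{tt'}\) and
\(\Theta_t^{-1}=\Theta_{t^*}\).

For \(x\in\cG\sqcup\cX\) with \(s(x)=r(\omega)\), put
\([x,\omega]\defeq[a,\omega]\) for a slice \(a\ni x\).  Another slice
\(b\ni x\) gives the same germ because \(ae=be\) for the idempotent
\(e=s(a\cap b)\).  The arrows \([x,\omega]\colon\omega\to x\omega\)
generate~\(\cM\) as a groupoid.  They are units for \(x\in\cG^0\), and
\begin{equation}
  \label{eq:germs}
  [x,y\omega]\,[y,\omega]=[xy,\omega]
  \qquad\text{if }x\in\cG\text{ or }y\in\cG.
\end{equation}

\begin{lemma}
  \label{lem:orbit}
  The set \(\cR_0\defeq\{(v,\infty,\infty,\dotsc):v\in\cR\}\) is open
  in~\(\Omega\), and its \(\cM\)-orbit is~\(U\).  Hence
  \(\Omega(\cR)\) is closed and invariant.
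\end{lemma}

\begin{proof}
  Let \(C\subseteq\cR\) be compact with interior~\(C^\circ\).  Its
  preimage \(K\subseteq P_1\) is compact because~\(\cX\) is proper
  on~\(\cR\).  The open sets \(Z(C^\circ)\setminus Z(K)\) have
  union~\(\cR_0\).  For \(x\in\cG\sqcup\cX\), we have
  \(x\omega\in U\) if and only if \(\omega\in U\).  So~\(U\) is
  invariant.  Its paths of length~\(0\) form~\(\cR_0\), and any path
  of length \(n+1\) is~\(x\omega\) with~\(\omega\) of length~\(n\).
  So~\(U\) is the orbit of~\(\cR_0\).  Orbits of open sets are open.
\end{proof}

Thus \(\cM(\cR)\defeq\Omega(\cR)\rtimes\cI\) is defined, and it is the
restriction of~\(\cM\) to~\(\Omega(\cR)\).

\begin{theorem}
  \label{the:model}
  The groupoid \(\cM(\cR)\) is a groupoid model for
  \((\cG,\cX,\cR)\).  That is, for each space~\(Y\) there is a
  bijection between the actions of \((\cG,\cX,\cR)\) and of
  \(\cM(\cR)\) on~\(Y\), and corresponding actions have the same
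  continuous equivariant maps.  The action of \(\cM(\cR)\) has the
  anchor map~\(\pi\) and satisfies \([x,\pi(y)]\,y=xy\).
\end{theorem}

\begin{proof}
  First let \(\cR=\emptyset\).  Given an action of
  \((\cG,\cX,\emptyset)\), put
  \([t,\pi(y)]\,y\defeq\vartheta_t(y)\).  Lemma~\ref{lem:I_acts},
  applied to~\(\pi\), shows that this is a well defined action
  of~\(\cM\).  It is continuous on each slice~\(\Theta_t\), hence
  continuous.

  Conversely, let~\(\cM\) act on~\(Y\) with anchor map~\(\alpha\).
  Put \(r(y)\defeq r(\alpha(y))\) and \(xy\defeq[x,\alpha(y)]\,y\) for
  \(x\in\cG\sqcup\cX\).  These multiplication maps are continuous and
  open because each~\(\Theta_a\) acts by a partial homeomorphism.
  Equation~\eqref{eq:germs} shows that we get a \(\cG\)-action and
  that \ref{A1} and \((xg)y=x(gy)\) hold.  We have
  \(\alpha(xy)=x\alpha(y)\).  Since arrows are invertible, \(y\in xY\)
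  if and only if \(\alpha(y)\in x\Omega\).  So~\(\alpha\) is
  equivariant, and the set in~\ref{A4} is the closed set
  \(\alpha^{-1}(Z(K))\).  If \(xy=x'y'\), then \(x'=xg\) and
  \(\alpha(y)=g\alpha(y')\) for some~\(g\), by~\ref{A2}
  for~\(\Omega\).  Cancelling the arrow \([x,\alpha(y)]\) in
  \(xy=x(gy')\) gives \(y=gy'\).  So we have an action of
  \((\cG,\cX,\emptyset)\).

  Proposition~\ref{pro:universal} gives \(\alpha=\pi\).  As the arrows
  \([x,\omega]\) generate~\(\cM\), the two constructions undo each
  other.  An equivariant map~\(\varphi\) satisfies \(\pi\varphi=\pi\)
  by Proposition~\ref{pro:universal}, and so it is \(\cM\)-equivariant
  by Lemma~\ref{lem:I_acts}.  The converse follows from
  \(xy=[x,\pi(y)]\,y\) and \(\cX Y=\pi^{-1}(\cX\Omega)\).

  For general~\(\cR\), condition~\ref{A3} says that \(\pi(Y)\)
  misses~\(\cR_0\).  Since \(\pi(Y)\) is invariant, this means
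  \(\pi(Y)\subseteq\Omega(\cR)\) by Lemma~\ref{lem:orbit}.  The
  actions of~\(\cM\) with this property are the actions
  of~\(\cM(\cR)\).
\end{proof}

\section{Two lemmas on groupoid \texorpdfstring{$\Cst$}{C*}-algebras}
\label{sec:lemmas}

In this section, \(\cH\) is any \'etale groupoid.  A \emph{slice
  function} is an element of \(\Cc(a)\) for a slice~\(a\).  Products
and adjoints of slice functions on~\(\cH\) are slice functions.

\begin{lemma}
  \label{lem:generate}
  Let \(N\subseteq\Cst(\cH)\) be a closed subspace with
  \(N*\Cc(\cH^0)\subseteq N\), and let \(a\subseteq\cH\) be a slice.
  If for each \(\gamma\in a\) there is a slice function \(v\in N\)
  with \(v(\gamma)\ne0\), then \(\Cz(a)\subseteq N\).
\end{lemma}

\begin{proof}
  A partition of unity writes any element of \(\Cc(a)\) as a finite
  sum of functions \(f_i\in\Cc(\{v_i\ne0\})\) with slice functions
  \(v_i\in N\).  Then \(f_i=v_i*h_i\), where \(h_i\in\Cc(\cH^0)\) is
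  \(f_i/v_i\) transported along~\(s\).  So \(\Cc(a)\subseteq N\),
  and~\(N\) is closed.
\end{proof}

The second lemma is a form of the known exactness of full groupoid
\(\Cst\)-algebras (see~\cite[Proposition~4.15]{KM}).  We prove it
directly, by an induction on the number of slices in the spirit
of~\cite[Proposition~B.2]{BM}.

\begin{lemma}
  \label{lem:quotient}
  Let \(V\subseteq\cH^0\) be open, and let~\(\cH'\) be the restriction
  of~\(\cH\) to the complement of the orbit of~\(V\).  Let~\(N\) be
  the closed ideal in \(\Cst(\cH)\) generated by \(\Cc(V)\).  Then
  restriction of functions induces an isomorphism
  \(\Cst(\cH)/N\cong\Cst(\cH')\).
\end{lemma}

\begin{proof}
  Each arrow in the open set \(O\defeq\cH\setminus\cH'\) is a product
  \(\gamma_1\gamma_2\) with \(s(\gamma_1)\in V\).  So some slice
  function \(f_1*f*f_2\) with \(f\in\Cc(V)\) is nonzero at that arrow.
  By Lemma~\ref{lem:generate}, \(\Cz(a)\subseteq N\) for all slices
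  \(a\subseteq O\).

  Restriction \(\fS(\cH)\to\fS(\cH')\) is a \(^*\)-homomorphism that
  kills \(\Cc(V)\).  It is surjective by a partition of unity and the
  Tietze Extension Theorem on slices.  It suffices to show that its
  kernel lies in~\(N\).  Then the resulting \(^*\)-homomorphism
  \(\fS(\cH')\to\Cst(\cH)/N\) extends to \(\Cst(\cH')\) and is inverse
  to the restriction map.

  We show by induction on~\(k\) that \(f_1+\dots+f_k\in N\) whenever
  \(f_i\in\Cz(a_i)\) for slices~\(a_i\) and the pointwise sum of
  the~\(f_i\) vanishes on~\(\cH'\).  This is trivial for \(k=0\).  For
  \(k\ge1\), the function~\(f_k\) vanishes outside
  \(O\cup a_1\cup\dots\cup a_{k-1}\).  Finite unions of open subsets
  of~\(a_k\) correspond to sums of ideals in \(\Cz(a_k)\).  So
  \(f_k=h_0+\dots+h_{k-1}\) with \(h_0\in\Cz(a_k\cap O)\) and
  \(h_i\in\Cz(a_k\cap a_i)\) for \(1\le i<k\).  Now~\(h_0\) lies
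  in~\(N\) and vanishes on~\(\cH'\), and the induction hypothesis
  applies to the functions \(f_i+h_i\in\Cz(a_i)\) for \(1\le i<k\).
\end{proof}

\section{The Fock module and the relative Cuntz--Pimsner algebra}
\label{sec:main}

We first map the Toeplitz algebra~\(\cT\) of \(E=\Cst(\cX)\) to
\(\Cst(\cM)\).  For \(d\in\{0,1\}\) and \(f\in\fS(\cX_d)\), define a
function on~\(\cM\) by
\[
  \tilde f(\gamma)\defeq
  \sum_{\{x\in\cX_d\,:\,[x,s(\gamma)]=\gamma\}}f(x).
\]
This is linear in~\(f\).  If \(f\in\Cc(a)\) for a slice~\(a\), then at
most one summand is nonzero, \(\tilde f\) vanishes
outside~\(\Theta_a\), and
\begin{equation}
  \label{eq:tilde}
  \tilde f([x,\omega])=f(x)\qquad\text{for }x\in a.
\end{equation}
Since \(r\colon\Omega\to\cG^0\) is proper,
\(\tilde f\in\Cc(\Theta_a)\).  So \(\tilde f\in\fS(\cM)\) for all
\(f\in\fS(\cX_d)\).  If \(f\in\Cc(\cG^0)\), then
\(\tilde f=f\circ r\in\Cc(\Omega)\).

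\begin{lemma}
  \label{lem:Phi}
  There is a surjective \(^*\)-homomorphism
  \(\Phi\colon\cT\to\Cst(\cM)\) with \(\Phi(\iota(f))=\tilde f\) for
  \(f\in\fS(\cG)\) and \(\Phi(\tau(\xi))=\tilde\xi\) for
  \(\xi\in\fS(\cX)\).
\end{lemma}

\begin{proof}
  Let \(f\in\Cc(a)\) and \(h\in\Cc(b)\) for slices \(a,b\) of \(\cG\)
  or~\(\cX\), and let \(x\in a\), \(y\in b\).  If \(a\) or~\(b\) lies
  in~\(\cG\), then \(\tilde f*\tilde h\) vanishes outside
  \(\Theta_a\Theta_b=\Theta_{ab}\).  Its value at \([xy,\omega]\) is
  \(f(x)h(y)\) by \eqref{eq:germs} and~\eqref{eq:tilde}.  So
  \(\tilde f*\tilde h=(f*h)^\sim\) by~\eqref{eq:slices}.  If
  \(a,b\subseteq\cX\), then \(\tilde f^**\tilde h\) vanishes outside
  \(\Theta_a^{-1}\Theta_b=\Theta_{\braket{a}{b}}\).  If \(xg=y\), its
  value at \([g,\omega]=[x,g\omega]^{-1}[y,\omega]\) is
  \(\overline{f(x)}h(y)\).  So
  \(\tilde f^**\tilde h=\braket{f}{h}^\sim\).  If \(a\subseteq\cG\),
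  then \(\tilde f^*=(f^*)^\sim\) because
  \([g,\omega]^{-1}=[g^{-1},g\omega]\).  Thus \(f\mapsto\tilde f\) is
  a \(^*\)-homomorphism on \(\fS(\cG)\) and extends to~\(A\).  Then
  \(\xi\mapsto\tilde\xi\) is contractive and extends to~\(E\).  The
  two maps form a Toeplitz representation, which gives~\(\Phi\).

  The range~\(B\) of~\(\Phi\) is a \(\Cst\)-subalgebra.  We claim that
  it contains \(\Cz(\Omega)\).  The functions \(f\circ r\in B\) for
  \(f\in\Cc(\cG^0)\) have no common zero, and they separate paths with
  different zeroth coordinates.  Now let \(\omega_n\ne\omega'_n\) with
  \(n\ge1\).  By symmetry, we may assume
  \(\omega_n=p(x_1\dotsm x_n)\) with \(x_i\in\cX\).  Choose slices
  \(a_i\ni x_i\) so small that
  \(\omega'_n\notin p(a_1\dotsm a_n)\), and \(f_i\in\Cc(a_i)\) with
  \(f_i(x_i)=1\).  Put \(v=\tilde f_1*\dots*\tilde f_n\).  Then
  \(v*v^*\in B\cap\Cc(\Omega)\) vanishes outside
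  \(Z(p(a_1\dotsm a_n))\), and hence at~\(\omega'\).  It is~\(1\)
  at~\(\omega\) because \(\omega\in x_1\dotsm x_n\Omega\) by
  Lemma~\ref{lem:Omega}.  The Stone--Weierstra{\ss} Theorem proves the
  claim.

  Each \(\gamma\in\cM\) is a product of arrows \([x,\omega]\) and
  their inverses.  A corresponding product of functions~\(\tilde f\)
  and their adjoints is a slice function in~\(B\) that is nonzero
  at~\(\gamma\).  So \(B=\Cst(\cM)\) by Lemma~\ref{lem:generate}.
\end{proof}

The next proposition is the main step.

\begin{proposition}
  \label{pro:Toeplitz}
  The map \(\Phi\colon\cT\to\Cst(\cM)\) is an isomorphism.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:F} and Theorem~\ref{the:model}, \(\cM\) acts
  on~\(\cF\).  The anchor map sends \(z\in\cX_n\) to the path of
  length~\(n\) with \(n\)th coordinate~\(p(z)\).  So it is invariant
  under the right \(\cG\)-action.  The maps~\(\vartheta_t\) on~\(\cF\)
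  preserve~\(s\) and commute with the right \(\cG\)-action.  As a
  right \(\cG\)-space, \(\cF\) is the disjoint union of the
  correspondences~\(\cX_n\).  Hence~\(\cF\) is a groupoid
  correspondence \(\cM\leftarrow\cG\), and Theorem~\ref{the:AKM} gives
  a \(^*\)-homomorphism
  \[
    \Lambda\colon\Cst(\cM)\to\Bound(\Cst(\cF)).
  \]
  The space \(\fS(\cF)\) is the orthogonal direct sum of the spaces
  \(\fS(\cX_n)\).  So, by Theorem~\ref{the:AKM} again, convolution
  identifies the Fock module \(\bigoplus E^{\otimes n}\) with
  \(\bigoplus\Cst(\cX_n)=\Cst(\cF)\).  In this picture, the Fock
  representation lets \(\iota(f)\) and~\(\tau(\xi)\) act by
  \(\zeta\mapsto f*\zeta\) and \(\zeta\mapsto\xi*\zeta\).

  Let~\(a\) be a slice of \(\cG\) or~\(\cX\), and let \(f\in\Cc(a)\)
  and \(\zeta\in\fS(\cF)\).  For \(x\in a\) and \(z\in\cF\), the value
  of \(\Lambda(\tilde f)\zeta\) at \([x,\pi(z)]\,z=xz\) is
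  \(f(x)\zeta(z)\) by \eqref{eq:slices} and~\eqref{eq:tilde}.  It
  vanishes at all other points.  So
  \(\Lambda(\tilde f)\zeta=f*\zeta\).  Therefore, \(\Lambda\circ\Phi\)
  is the Fock representation, and~\(\Phi\) is injective by
  Theorem~\ref{the:Fock}.
\end{proof}

It remains to find the image of the Cuntz--Pimsner relations
under~\(\Phi\).

\begin{lemma}
  \label{lem:defect}
  Let \(f\in\Cc(\cR)\).  Then \(\lambda(f)\in\Comp(E)\), and
  \(\Phi(\delta(f))\) is the function on~\(\Omega\) that equals
  \(f\circ r\) on~\(\cR_0\) and vanishes elsewhere.
\end{lemma}

\begin{proof}
  The function \(h\defeq f\circ r\) on~\(P_1\) has compact support
  because~\(\cX\) is proper on~\(\cR\).  Write it as a finite sum of
  functions \(h_i\in\Cc(p(a_i))\) for slices \(a_i\subseteq\cX\).
  Choose \(\xi_i,\eta_i\in\Cc(a_i)\) with
  \(\xi_i(x)\overline{\eta_i(x)}=h_i(p(x))\) for \(x\in a_i\).
  By~\eqref{eq:slices}, \(\ketbra{\xi_i}{\eta_i}\) acts on
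  \(\fS(\cX)\) by pointwise multiplication with \(h_i\circ p\),
  whereas \(\lambda(f)\) multiplies with \(h\circ p\).  So
  \(\lambda(f)=\sum\ketbra{\xi_i}{\eta_i}\).  By~\eqref{eq:tilde},
  \(\tilde\xi_i*\tilde\eta_i^*\) is the function
  \(\omega\mapsto h_i(\omega_1)\) on~\(\Omega\), where
  \(h_i(\infty)=0\).  Thus \(\Phi(\delta(f))\) is the function
  \(\omega\mapsto f(\omega_0)-h(\omega_1)\).  This is \(f(\omega_0)\)
  if \(\omega_1=\infty\), and~\(0\) otherwise.
\end{proof}

We now obtain the main theorem of~\cite{Meyer}.

\begin{theorem}
  \label{the:main}
  Let \(\cX\colon\cG\leftarrow\cG\) be a groupoid correspondence on an
  \'etale, locally compact groupoid, and assume that it is proper on
  the open invariant subset \(\cR\subseteq\cG^0\).  Then
  \(\Cst(\cG_\cR)\) acts on \(\Cst(\cX)\) by compact operators,
  \(\cM(\cR)=\Omega(\cR)\rtimes\cI(\cG,\cX)\) is a groupoid model for
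  \((\cG,\cX,\cR)\), and~\(\Phi\) induces an isomorphism
  \[
    \cO_{\Cst(\cX),\Cst(\cG_\cR)}\cong\Cst(\cM(\cR)).
  \]
\end{theorem}

\begin{proof}
  The groupoid \(\cM(\cR)\) is a groupoid model by
  Theorem~\ref{the:model}.  Each \(k\in\fS(\cG_\cR)\) satisfies
  \(k=k*f\) for some \(f\in\Cc(\cR)\).  So
  \(\lambda(k)=\lambda(k)\lambda(f)\) is compact by
  Lemma~\ref{lem:defect}, and \(\delta(k)=\iota(k)\delta(f)\).  By
  continuity, \(\lambda(J)\subseteq\Comp(E)\), and the kernel of
  \(\cT\to\cO_{E,J}\) is generated by \(\delta(\Cc(\cR))\).  Since
  \(r\colon\cR_0\to\cR\) is a homeomorphism, Lemma~\ref{lem:defect}
  shows that the isomorphism~\(\Phi\) maps this kernel onto the closed
  ideal~\(N\) generated by \(\Cc(\cR_0)\).  Lemmas \ref{lem:orbit}
  and~\ref{lem:quotient} give
  \(\Cst(\cM)/N\cong\Cst(\cM(\cR))\).
\end{proof}

\section{Two examples}
\label{sec:examples}

The first example shows what the proof does for a graph.  The second
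explains why we represent \(\Cst(\cM)\) on a Hilbert module.

\begin{example}
  Let~\(\cG\) be a discrete set of vertices, so that~\(\cX\) is the
  edge set of a directed graph.  Then~\(\cF\) is the set of finite
  paths, \(\Omega\) is the space of finite and infinite paths, and
  \(\Lambda\circ\Phi\) lets an edge act by prefixing it to a finite
  path.  The algebra~\(\cT\) is generated by vertex
  projections~\(p_v\) and partial isometries~\(s_e\).  If \(v\)
  receives finitely many edges, then Lemma~\ref{lem:defect} identifies
  \(p_v-\sum_{r(e)=v}s_es_e^*\) with the characteristic function of
  the isolated point \((v,\infty,\infty,\dotsc)\).  If~\(\cR\) is the
  set of regular vertices, then deleting the orbits of these points
  for \(v\in\cR\) leaves the boundary path space.
\end{example}

\begin{example}
  \label{exa:group}
  Let~\(\cG\) be a discrete group and let \(\cX=\cG\).  Then
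  \(\cF=\N\times\cG\) and
  \(\Cst(\cF)=\ell^2(\N)\otimes\Cst(\cG)\).  The action of~\(\cM\)
  on~\(\cF\) also gives a representation of \(\Cst(\cM)\) on the
  Hilbert space \(\ell^2(\cF)\).  On \(\Cst(\cG)\), however, this is a
  multiple of the regular representation.  So it is not faithful
  if~\(\cG\) is not amenable, and it cannot replace~\(\Lambda\) in the
  proof of Proposition~\ref{pro:Toeplitz}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Albandik}
S.~Albandik, \emph{A colimit construction for groupoids}, Ph.D.
thesis, Universit\"at G\"ottingen, 2015.

\bibitem{Antunes}
C.~Antunes, Ph.D. thesis, Universit\"at G\"ottingen; cited
after~\cite{Meyer}.

\bibitem{AKM}
C.~Antunes, J.~Ko and R.~Meyer, \emph{The bicategory of groupoid
correspondences}, New York J. Math. \textbf{28} (2022), 1329--1364.
arXiv:2111.10869.

\bibitem{BM}
A.~Buss and R.~Meyer, \emph{Inverse semigroup actions on groupoids},
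Rocky Mountain J. Math. \textbf{47} (2017), 53--159.

\bibitem{Exel}
R.~Exel, \emph{Inverse semigroups and combinatorial
\(\Cst\)-algebras}, Bull. Braz. Math. Soc. (N.S.) \textbf{39} (2008),
191--313.

\bibitem{FR}
N.~J.~Fowler and I.~Raeburn, \emph{The Toeplitz algebra of a Hilbert
bimodule}, Indiana Univ. Math. J. \textbf{48} (1999), 155--181.

\bibitem{KM}
B.~K.~Kwa\'sniewski and R.~Meyer, \emph{Ideal structure and pure
infiniteness of inverse semigroup crossed products}, arXiv:2112.07420.

\bibitem{Meyer}
R.~Meyer, \emph{Groupoid models for relative Cuntz--Pimsner algebras
of groupoid correspondences}, arXiv:2506.19569.

\bibitem{MRY}
R.~Meyer, F.~Rodatz and T.~Yusof, \emph{A bicategorical perspective on
Steinberg algebras}, arXiv:2606.21952.

\bibitem{MS}
A.~Miller and B.~Steinberg, \emph{Homology and K-theory for
self-similar actions of groups and groupoids}, arXiv:2409.02359.

\bibitem{MR}
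P.~S.~Muhly and J.~N.~Renault, \emph{\(\Cst\)-algebras of
multivariable Wiener--Hopf operators}, Trans. Amer. Math. Soc.
\textbf{274} (1982), 1--44.

\bibitem{MuS1}
P.~S.~Muhly and B.~Solel, \emph{Tensor algebras over
\(\Cst\)-correspondences: representations, dilations, and
\(\Cst\)-envelopes}, J. Funct. Anal. \textbf{158} (1998), 389--457.

\bibitem{MuS2}
P.~S.~Muhly and B.~Solel, \emph{Tensor algebras, induced
representations, and the Wold decomposition}, Canad. J. Math.
\textbf{51} (1999), 850--880.

\bibitem{PW}
A.~L.~T.~Paterson and A.~E.~Welch, \emph{Tychonoff's theorem for
locally compact spaces and an elementary approach to the topology of
path spaces}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2761--2770.

\bibitem{Pimsner}
M.~V.~Pimsner, \emph{A class of \(\Cst\)-algebras generalizing both
Cuntz--Krieger algebras and crossed products by~\(\mathbb Z\)}, Free
probability theory, Fields Inst. Commun., vol.~12, Amer. Math. Soc.,
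1997, pp.~189--212.

\bibitem{Yeend}
T.~Yeend, \emph{Topological higher-rank graphs and the
\(\Cst\)-algebras of topological \(1\)-graphs}, Contemp. Math.,
vol.~414, Amer. Math. Soc., 2006, pp.~231--244. arXiv:math/0509445.

\bibitem{LC}
\emph{Locally compact groupoid models for diagrams of groupoid
correspondences}, preprint, 2026. arXiv:2612.32193.

\end{thebibliography}

\end{document}
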